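\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Canonical and Albanese maps]{The canonical map and the Albanese map
of manifolds with large irregularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\op}{\mathrm}
\newcommand{\mc}{\mathcal}
\newcommand{\BB}{\mathbb}
\DeclareMathOperator{\rk}{rk}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\begin{document}
\begin{abstract}
Let $X$ be a complex projective $n$-fold with $p_g(X)\geq 2$. We show that
$X$ does not dominate the product of its canonical image and its Albanese
image if $q(X)\geq 4n^2$. This answers a question of Cai and Viehweg.
In particular, in this range a canonical pencil factors through the Stein
factorization of the Albanese map. In Albanese dimension at most two we obtain
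the optimal bound, for all $n$.
\end{abstract}
\maketitle

\section*{Introduction}
This note compares the canonical map $\Phi_X$ of a complex projective
$n$-dimensional manifold $X$ with its Albanese map
$\op{alb}:X\to\op{Alb}(X)$. We write $\op a(X)=\dim\op{alb}(X)$, and
$X\to Z$ for the Stein factorization of $\Phi_X$. If $Z$ is a curve, this map
is called the canonical fibration and is denoted by $f:X\to C$.

Xiao \cite{Xi} proved that $q\leq 2$ for surfaces of general type with a
canonical pencil. In higher dimension $q$ is unbounded, but Cai and Viehweg
\cite{CV} found that a large irregularity forces $f$ to be constant on the
components of the Albanese fibres. Their theorems cover three situations:
maximal Albanese dimension, $\kappa(\op{alb}(X))=1$, and threefolds of general
type with $q\geq5$. They asked whether in general there is a constant $c(n)$
such that $X\to Z\times\op{alb}(X)$ cannot be surjective when $p_g(X)\geq 2$
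and $q(X)\geq c(n)$. Their examples show that necessarily $c(n)\geq 2n-1$.
The answer is yes.

\begin{thm}[Section \ref{final}]\label{thm1}
Let $X$ be a projective manifold of dimension $n$, with $p_g(X)\geq2$ and
$a=\op a(X)\geq 1$. Assume that $X\to Z\times\op{alb}(X)$ is surjective. Then
\begin{enumerate}
\item[(i)] $q(X)<4a(a+2)\leq 4(n^2-1)$.
\item[(ii)] $q(X)\leq 2a$, if $a\leq 2$.
\end{enumerate}
\end{thm}

Recall that $\op{alb}(X)$ is a bundle of Abelian varieties over a variety $B$
of general type and of dimension $\kappa(\op{alb}(X))$, contained in a
quotient of $\op{Alb}(X)$ (\cite{Ue}, Theorem 10.9). The factorization
statement in \cite{CV}, Theorem 0.2, concerns the case where $B$ is a curve.
It extends to all Kodaira dimensions.

\begin{thm}[Section \ref{final}]\label{thm2}
Let $X$ be a projective manifold whose canonical system is composite with a
pencil, and put $\kappa=\kappa(\op{alb}(X))$. Assume one of the following:
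\begin{enumerate}
\item[a.] $\kappa\in\{1,2\}$ and $q(X)>\op a(X)+\kappa$.
\item[b.] $\kappa\geq3$ and $q(X)-\op a(X)+\kappa\geq 4\kappa(\kappa+2)$.
\end{enumerate}
Then the canonical fibration factors, as a rational map, through the Stein
factorization of $X\to B$.
\end{thm}

Both theorems come from an estimate for the restriction of canonical forms to
a fibre. For a surjection $h:X\to Y$, let $\rho(h)$ be the rank of
$$
H^0(X,\omega_X)\longrightarrow H^0\bigl(h^{-1}(y),\omega_X|_{h^{-1}(y)}\bigr)
$$
for general $y\in Y$. The fibres of $h$ need not be connected.

\begin{thm}[Sections \ref{low} and \ref{high}]\label{thm3}
Let $h:X\to Y$ be a surjective morphism of projective manifolds. Assume that
$p_g(X)>0$, and that $Y$ is of maximal Albanese dimension $d\geq1$.
\begin{enumerate}
\item[(i)] One has $\rho(h)\,q(Y)<4d(d+2)\,p_g(X)$.
\item[(ii)] If $d\leq2$ and $q(Y)>2d$, then $\rho(h)<p_g(X)$.
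\end{enumerate}
\end{thm}

The closest earlier result, besides \cite{CV}, is the inequality
$q(X)\leq 2\op a(X)$ for $p_g(X)=1$, due to J.~A. Chen, Jiang and Tian
\cite{CJT}. Generic vanishing theory also gives lower bounds for Euler
characteristics in terms of the irregularity (see \cite{PP}, and \cite{CJ},
Section 2.2). Here $p_g(X)$ is not bounded, and one needs an estimate
proportional to the rank of $h_*\omega_X$. Over a curve it follows from
Fujita's semipositivity and the Riemann--Roch theorem, as in \cite{CV}.
In Section \ref{direct} we prove a substitute in all dimensions, by reduction
modulo $p$. It involves the Gauss degree of the Albanese image of $Y$, which
is bounded from below in Sections \ref{semi}--\ref{high}, with no
assumption on the singularities.

The bounds in \ref{thm1}, (ii), in \ref{thm2}, a), and in \ref{thm3}, (ii),
are optimal (Example \ref{ex}). For threefolds they give $c(3)=5$,
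independently of the argument in \cite{CV} (see Remark \ref{gap}).
For $n\geq4$ we do not determine the optimal constant. We only prove that it
lies between $2n-1$ and $4(n^2-1)$, and that it is at most $n^2+O(n\log n)$.

Manifolds are connected. We blow up freely, so that the rational maps under
consideration become morphisms. This changes neither $p_g$, nor $q$, nor
$\rho(h)$. The space of lines in a vector space $W$ is denoted by $\BB P(W)$.

\section{Direct images and the Gauss degree}\label{direct}
Let $Y$ be a projective manifold of dimension $d\geq1$, and let $Y\to A$ be a
morphism to an Abelian variety of dimension $g>d$, generically finite onto its
image. Put $W=H^0(A,\Omega_A^1)$. After resolving the Gauss map, we may assume
that the image $\mc E$ of
$$
W\otimes\mc O_Y\longrightarrow\Omega_Y^1
$$
is locally free of rank $d$. The {\it Gauss degree} is $\gamma=c_d(\mc E)$.
A general $\eta\in W$, regarded as a section of $\mc E$, vanishes on a reduced
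set $Z_\eta$ of $\gamma$ points. This set avoids any given proper closed subset
of $Y$, in particular the locus where $\mc E\neq\Omega^1_Y$. So $\gamma$ does
not depend on the model. For a subvariety of $A$ it is defined by means of a
desingularization.

\begin{thm}\label{rank}
Let $X\to Y$ be a surjective morphism from a projective manifold, and let $r$
be the rank of the direct image of $\omega_X$ on $Y$. Then
$$
p_g(X)\geq\frac{r\gamma}{(d+1)!}.
$$
\end{thm}

The product $r\gamma$ does not change if $Y$ is replaced by its image in $A$.
For the rest of this section we therefore consider a morphism $h:X\to A$ with
possibly singular image $Y$, and we put $\mc F=h_*\omega_X$. We first prove a
twisted version of \ref{rank}.

\begin{prop}\label{twist}
If $D$ is an effective ample divisor on $A$ which does not contain $Y$, then
$h^0(\mc F(D))\geq r\gamma/(d+1)!$.
\end{prop}
\begin{proof}
We may assume that $r\gamma>0$. Put $c=g-d$, $e=\dim(X)-d$, and
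$M=h^0(\mc F(D))$.

{\it Step 1. Data in characteristic zero.}
Let $v_1,\dots,v_g$ be a general basis of $W$, and let
$\partial_1,\dots,\partial_g$ be the dual invariant vector fields.
On $Y$ there are relations
$$
v_{d+j}+\sum_{i=1}^d b_{ij}v_i=0,\qquad b_{ij}\in\BB C(Y),\quad j=1,\dots,c.
$$
The fibre of $b=(b_{11},\dots,b_{d1})$ over a general $t\in\BB A^d$ is
$Z_\eta$, for $\eta=v_{d+1}+\sum t_iv_i$. Hence $b$ is a transcendence basis
and $[\BB C(Y):\BB C(b)]=\gamma$. Let $R$ be the coordinate ring of
$Y\setminus D$, and choose a basis $f_1,\dots,f_\gamma\in R$ of this field
extension.

Choose $0\neq f_0\in R$ such that $Y^0=\op{Spec}(R_{f_0})$ is smooth,
$z=v_1\wedge\dots\wedge v_d$ generates $\omega_{Y^0}$, and
$X^0=h^{-1}(Y^0)\to Y^0$ is smooth, with free Hodge and de Rham cohomology
modules. Let $(U_i)$ be a finite affine covering of $X$. Represent a class in
$H^e_{dR}(X^0/Y^0)$ by a \v Cech cocycle for $(U_i\cap X^0)$, and multiply
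its first two components by $z$. Up to signs, this gives forms $u_i$ of top
degree on $U_i\cap X^0$, and forms $w_{ij}$ on $U_i\cap U_j\cap X^0$, with
\begin{equation}\label{cech}
u_i-u_j=dw_{ij},\qquad v\wedge w_{ij}=0\ \text{ for all } v\in W.
\end{equation}
For $e=0$ we take $w_{ij}=0$. After multiplication by a power of $f_0$, each
$u_i$ is regular on $U_i\setminus h^{-1}(D)$. Fix such families $u=(u_i)$ for a
basis of $H^e_{dR}(X^0/Y^0)$. Fix also $N$ such that all $u_i$ and $f_lu_i$ are
sections of $\omega_X(Nh^*D)$ on $U_i$.

{\it Step 2. Reduction modulo $p$.}
Spread out these data over a finitely generated $\BB Z$-algebra. After
localizing it, all properties listed in Step 1 hold on the geometric fibres.
For the assertions on $b$ and the $f_l$, use an open subset of $Y$ which is
finite and \'etale over its image in $\BB A^d$, with basis
$f_1,\dots,f_\gamma$. We may also assume that the Hodge and de Rham cohomology
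modules of $X^0/Y^0$ are free and compatible with base change.

By Koll\'ar's vanishing theorem \cite{Ko}, in characteristic zero
$\mc F(D)\otimes P$ has no higher cohomology for $P\in\op{Pic}^0(A)$, so it
has exactly $M$ independent sections. By semicontinuity and the properness of
$\op{Pic}^0$, we may assume that on every geometric fibre
\begin{equation}\label{semic}
h^0\bigl(\omega_X(h^*D)\otimes h^*P\bigr)\leq M
\quad\text{for all } P\in\op{Pic}^0(A).
\end{equation}
We pass to a fibre over an algebraically closed field $k$ of characteristic
$p>N$. We keep the notation, and put $K=k(Y)$.

Let $\op{Fr}$ be the absolute Frobenius of $A$. The bundle $\op{Fr}_*\mc O_A$
is translation invariant, hence an iterated extension of $p^g$ elements of
$\op{Pic}^0(A)$ (\cite{Muk}, Theorem 4.17). So (\ref{semic}) implies
\begin{equation}\label{upper}
\dim\op{Hom}(\op{Fr}_*\mc O_A,\mc F(D))\leq p^gM.
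\end{equation}
This is the space of $p^{-1}$-linear maps $\mc O_A\to\mc F(D)$, that is, of
additive maps $\theta$ with $\theta(\psi^p\varphi)=\psi\theta(\varphi)$.

{\it Step 3. Cartier operators.}
The Cartier operator $C_X$ on rational forms of top degree is $p^{-1}$-linear.
It kills exact forms and maps $\omega_X(ph^*D)$ to $\omega_X(h^*D)$.
For a local function $\varphi$ on $Y$, (\ref{cech}) gives
$\varphi u_i-\varphi u_j=d(\varphi w_{ij})$. Hence the forms $C_X(\varphi u_i)$
glue and define a $p^{-1}$-linear map
$$
\theta_u:\mc O_Y\longrightarrow\mc F(D).
$$
The same holds for $f_lu$ in place of $u$.

Let $\Theta$ be the space of $p^{-1}$-linear maps from $K$ to the generic
stalk of $\mc F$. It is a $K$-vector space by
$(\lambda\theta)(\varphi)=\theta(\lambda\varphi)$. Let $s_1,\dots,s_r$ be a
basis of $G=H^0(X_K,\Omega^e_{X_K/K})$. By duality for $K^p\subset K$, each
element of $\Theta$ can be written uniquely as
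\begin{equation}\label{coord}
\varphi\longmapsto\sum_{j=1}^r C_Y(\varphi\lambda_jz)\otimes s_j,
\qquad\lambda_j\in K.
\end{equation}
The conjugate spectral sequence of $X_K/K$ degenerates at $E_2$. Indeed, by
the Cartier isomorphism the total dimension of $E_2$ is the sum of the Hodge
numbers, and this is the total dimension of the de Rham cohomology, as in
characteristic zero (cf.\ \cite{Ka}, 2.3.2). So the edge map
$$
H^e_{dR}(X_K/K)\longrightarrow G\otimes_{K,\op{Fr}}K,
$$
given by the relative Cartier operator, is surjective. If it sends the class
of $u$ to $\sum s_j\otimes\lambda_j$, then $\theta_u$ is the map
(\ref{coord}). This is the transitivity of trace maps, since the absolute
Frobenius of $X^0$ is the composite of the relative Frobenius and the base
change of the Frobenius of $Y^0$.

Thus the $\theta_u$ span $\Theta$. Choosing a basis among them and multiplying
by $f_1,\dots,f_\gamma$, we find $p^{-1}$-linear maps
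$$
\theta_1,\dots,\theta_{r\gamma}:\mc O_Y\longrightarrow\mc F(D)
$$
which are linearly independent over $k(b)$. We also regard them as maps on
$\mc O_A$.

{\it Step 4. Differentiation.}
Write $x'=(x_{d+2},\dots,x_g)$. Let $\mc M\subset k[x_1,\dots,x_g]$ be spanned
by the monomials of total degree $<p$ in $x_1,\dots,x_{d+1}$, and of degree
$<p$ in each of the variables $x'$. Then
$$
\dim\mc M=p^{c-1}\binom{p+d}{d+1}\geq\frac{p^g}{(d+1)!}.
$$
For $P_1,\dots,P_{r\gamma}\in\mc M$ the map
$T=\sum_\alpha\theta_\alpha\circ P_\alpha(\partial)$ from $\mc O_A$ to
$\mc F(D)$ is $p^{-1}$-linear. By (\ref{upper}), and since $k$ is perfect, it
remains to show that $T\neq0$ unless all $P_\alpha$ are zero.

Let $\ell$ be the largest degree of the $P_\alpha$, and let $Q_\alpha$ be the
homogeneous part of degree $\ell$ of $P_\alpha$. For new variables
$\xi_1,\dots,\xi_c$ write
$$
Q_\alpha\Bigl(\sum_jb_{1j}\xi_j,\dots,\sum_jb_{dj}\xi_j,\xi_1,\dots,\xi_c\Bigr)
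=\sum_{|J|=\ell}q_{\alpha J}\,\xi^J,\qquad q_{\alpha J}\in K.
$$
Choose generators $t_1,\dots,t_c$ of the maximal ideal of $\mc O_{A,Y}$ with
$dt_j=v_{d+j}+\sum_i b_{ij}v_i$ along $Y$. For $|J|=\ell$ and
$\varphi\in\mc O_{A,Y}$ the Leibniz rule gives
$$
P_\alpha(\partial)(\varphi t^J)|_Y=J!\,q_{\alpha J}\,\varphi|_Y .
$$
So it suffices to find $J$, with all entries $<p$, for which
$\sum_\alpha q_{\alpha J}\theta_\alpha\neq0$.

Write $Q_\alpha=\sum_IQ_{\alpha I}(x_1,\dots,x_{d+1})\,x'^I$. Among the $I$ for
which some $Q_{\alpha I}$ is non-zero, choose one with $|I|$ minimal. Then
$J=(\ell-|I|,I)$ has all entries $<p$, and
$q_{\alpha J}=Q_{\alpha I}(b,1)$. These elements of $k(b)$ are not all zero,
hence $\sum_\alpha q_{\alpha J}\theta_\alpha\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
We remove the twist by the covering trick of Pardini \cite{Pa}. Let $[m]$ be
the multiplication by $m$ on $A$, and let $L$ be a very ample sheaf. The sheaf
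$[m]^*\mc F$ has rank $r$ on each component of $[m]^{-1}(Y)$, and the Gauss
degrees of these components add up to $m^{2g}\gamma$. Apply \ref{twist} to
the connected components of $X\times_{A,[m]}A$ and to a general $D\in|L|$.
Together with Koll\'ar's vanishing theorem and the Riemann--Roch theorem,
this gives
$$
\frac{m^{2g}r\gamma}{(d+1)!}\leq h^0([m]^*\mc F\otimes L)
=\chi([m]^*\mc F\otimes L)=m^{2g}\chi(\mc F)+O(m^{2g-2}).
$$
So $\chi(\mc F)\geq r\gamma/(d+1)!$. For general $P\in\op{Pic}^0(A)$ the sheaf
$\mc F\otimes P$ has no higher cohomology \cite{Ha}. Therefore
$\chi(\mc F)=h^0(\mc F\otimes P)\leq h^0(\mc F)=p_g(X)$.
\end{proof}

\section{Semistable manifolds of maximal Albanese dimension}\label{semi}
Now let $Y$ be a projective manifold of maximal Albanese dimension $d$, with
$g=q(Y)>d$. Put $H_k=H^0(Y,\Omega_Y^k)$ and $W=H_1$. Let $\gamma=\gamma(Y)$
be the Gauss degree of the Albanese map, and let $\mu=\mu(Y)=g/d$.
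For a subspace $U\subset W$ let $\rk(U)$ be the rank of the subsheaf of
$\Omega^1_Y$ which it generates. We call $Y$ {\it semistable} if
$$
\dim(U)\leq\mu\cdot\rk(U)\quad\text{for all } U\subset W.
$$
The reduction to this case is a variant of the generalized Castelnuovo--de
Franchis theorem (cf.\ \cite{Cat}).

\begin{lem}\label{reduce}
There is a dominant rational map from $Y$ to a semistable manifold $Y'$ of
maximal Albanese dimension, with $\mu(Y')\geq\mu(Y)$.
\end{lem}
\begin{proof}
Choose $0\neq U\subset W$ with $\dim(U)/\rk(U)$ maximal. This ratio is at least
$\mu>1$, and any strictly larger subspace has strictly larger rank.
The forms in $U$ are closed. On a dense open set they define a foliation of
codimension $\rk(U)$, and locally they are pulled back from the space of
leaves. So $U_y=\{v\in U;\ v(y)=0\}$ is constant along the leaves.

For general $y$ let $F_y$ be the component through $y$ of the fibre of the
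rational map $y\mapsto U_y$. It contains the leaf through $y$. The differences
of points of $\op{alb}(F_y)$ generate an Abelian subvariety $A_0$ of
$\op{Alb}(Y)$, independent of the general point $y$. Let $U'$ be the space of
forms pulled back from $\op{Alb}(Y)/A_0$, that is, of forms whose pull-back to
$F_y$ is zero. Then $U_y\subset U'$. The forms in $U'$ vanish on the leaves,
so $\rk(U+U')=\rk(U)$, and hence $U'\subset U$. It follows that
$$
\dim(U')-\rk(U')=\dim(U_y)=\dim(U)-\rk(U)>0,
$$
and the maximality of the ratio forces $U'=U$.

Let $Y'$ be a desingularization of the image of $Y$ in $\op{Alb}(Y)/A_0$.
Its dimension is $\rk(U)$. The subspace $H^0(\Omega^1_{Y'})$ of $W$ contains
$U$ and has the same rank, so it equals $U$. By the choice of $U$, the manifold
$Y'$ is semistable.
\end{proof}

We give $H_d$ the norm $\|s\|^2=\int_Yi^{d^2}s\wedge\bar s$. A Hermitian
metric on $W$, with orthonormal basis $v_1,\dots,v_g$, defines a closed
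semipositive form $\omega=i\sum v_j\wedge\bar v_j$, which is positive on a
dense open set. We choose the metric by the method of Kempf and Ness \cite{KN}.

\begin{lem}\label{metric}
Let $Y$ be semistable and $\sigma>1/\mu$. Then there is a Hermitian metric on
$W$ such that for all unit vectors $v$
$$
d\int_Y iv\wedge\bar v\wedge\omega^{d-1}<\sigma\int_Y\omega^d.
$$
\end{lem}
\begin{proof}
Consider the wedge product $\tau\in\op{Hom}(\bigwedge^dW,H_d)$, and suppose
that $0$ lies in the closure of its $\op{SL}(W)$-orbit. The Hilbert--Mumford
criterion gives a basis $v_1,\dots,v_g$ and integers $w_1\leq\dots\leq w_g$ with
sum zero, such that $\sum_kw_{j_k}>0$ whenever
$v_{j_1}\wedge\dots\wedge v_{j_d}\neq0$ in $H_d$. Let $j_k$ be minimal with
$\rk\langle v_1,\dots,v_{j_k}\rangle=k$. For these indices the wedge product is
non-zero, and semistability gives $j_k-1\leq(k-1)\mu$. Hence
$$
\sum_{k=1}^dw_{j_k}\leq\sum_{k=1}^d\frac1\mu\int_{(k-1)\mu}^{k\mu}
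w_{\lfloor t\rfloor+1}\,dt=0,
$$
a contradiction.

Fix a metric on $W$, and use Hilbert--Schmidt norms. The closure of the orbit
contains a vector $\tau_0\neq0$ of minimal norm. By minimality, the Hermitian
form $v\mapsto\|\tau_0(v\wedge\cdot)\|^2$ is a multiple of the metric. Its
trace is $d\|\tau_0\|^2$, so it equals $\mu^{-1}\|\tau_0\|^2|v|^2$.
A point of the orbit close to $\tau_0$ corresponds to a new metric, for which
$\|\tau(v\wedge\cdot)\|^2<\sigma\|\tau\|^2$ on unit vectors. Finally,
$$
\|\tau\|^2=\int_Y\frac{\omega^d}{d!}\quad\text{and}\quad
\|\tau(v\wedge\cdot)\|^2=\int_Y\frac{iv\wedge\bar v\wedge\omega^{d-1}}{(d-1)!}.
$$
\end{proof}

Let $\Pi\subset H_d$ be the image of $\bigwedge^dW$. The next lemma is a
Hermitian analogue of the lower bound for the number of bases of a matroid
obtained from log-concavity in \cite{AOV}.

\begin{lem}\label{pluecker}
If $Y$ is semistable, then $\dim(\Pi)\geq\mu^d$.
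\end{lem}
\begin{proof}
Take $\sigma$ and $\omega$ as in \ref{metric}. For a general point $y$ choose an
orthonormal basis of $W$ with $v_{d+1}(y)=\dots=v_g(y)=0$. Put
$s=v_1\wedge\dots\wedge v_d$ and $\omega'=i\sum_{j\leq d}v_j\wedge\bar v_j$.
Then $\int\omega'\wedge\omega^{d-1}<\sigma\int\omega^d$. The
Khovanskii--Teissier inequality for nef classes (see \cite{De}, Section 5),
$$
\Bigl(\int\omega'\wedge\omega^{d-1}\Bigr)^d\geq
\Bigl(\int\omega'^d\Bigr)\Bigl(\int\omega^d\Bigr)^{d-1},
$$
gives $\int\omega'^d\leq\sigma^d\int\omega^d$. Now
$i^{d^2}s\wedge\bar s=\omega'^d/d!$, and $\omega'=\omega$ at $y$. So for an
orthonormal basis $(s_k)$ of $\Pi$ one has, at the point $y$,
$$
\sum_k i^{d^2}s_k\wedge\bar s_k\geq\frac{i^{d^2}s\wedge\bar s}{\|s\|^2}
\geq\frac{\omega^d}{\sigma^d\int\omega^d}.
$$
Integrate the two outer terms over $Y$, and let $\sigma$ tend to $1/\mu$.
\end{proof}

Let $\delta$ be the dimension of the image of $\Pi$ in
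$H_d/(\eta\wedge H_{d-1})$, for general $\eta\in W$. As a section of
$\Omega_Y^1$, the form $\eta$ may have many zeros outside of $Z_\eta$.
They play no role for $\delta$.

\begin{lem}\label{zeros}
For general $\eta$, a form $s\in\Pi$ vanishes on $Z_\eta$ if and only if it lies
in $\eta\wedge H_{d-1}$. So the restriction of $\Pi$ to $Z_\eta$ has dimension
$\delta$, and $\gamma\geq\delta$.
\end{lem}
\begin{proof}
One direction is obvious. For the other one, consider the inclusion of
complexes
$$
\bigl(\textstyle\bigwedge^\bullet\mc E,\ \eta\wedge\bigr)\longrightarrow
(\Omega_Y^\bullet,\ \eta\wedge).
$$
The first one is the Koszul resolution of $\det(\mc E)|_{Z_\eta}[-d]$, and
$\Pi\subset H^0(\det(\mc E))$. If $s$ vanishes on $Z_\eta$, its class in the
hypercohomology $\BB H^d$ is zero for the first complex, hence for the second
one. By \cite{GL}, Proposition 3.7, the spectral sequence
$E_1^{ij}=H^j(\Omega_Y^i)$ of the second complex degenerates at $E_2$.
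So the kernel of $H_d\to\BB H^d$ is $\eta\wedge H_{d-1}$.
\end{proof}

\section{The case $\dim(Y)\leq2$}\label{low}
For a curve of genus $g\geq2$ one has $\gamma=2g-2$. For surfaces we use
Mumford's method of induced differentials \cite{Mum}.

\begin{prop}\label{surface}
Let $Y$ be a semistable surface with $g=q(Y)\geq5$. Then
$\gamma\geq(g-2)^2/2$ and $\gamma\geq7$.
\end{prop}
\begin{proof}
By \ref{pluecker},
\begin{equation}\label{delta}
\delta\geq\dim(\Pi)-(g-1)\geq(g-2)^2/4.
\end{equation}
Let $P$ be the projective bundle of lines in the kernel of
$W\otimes\mc O_Y\to\mc E$. The map $P\to\BB P(W)$ is generically finite, with
general fibre $Z_\eta$. Pull back a holomorphic $1$-form or $2$-form from $Y$
to $P$. Its trace on $\BB P(W)$ is holomorphic, hence zero.

In local coordinates at $y\in Z_\eta$, let $A_y$ be the matrix of first
derivatives of $\eta$. It is symmetric and invertible. If $\eta$ moves in the
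direction $v\in W$, then $y$ moves in the direction $-A_y^{-1}v(y)$.
So the vanishing of the traces gives, for $v,v'\in W$ and $s,s'\in\Pi$,
\begin{equation}\label{trace}
\sum_{y\in Z_\eta}v(y)^tA_y^{-1}v'(y)=0,\qquad
\sum_{y\in Z_\eta}\frac{s(y)s'(y)}{\det(A_y)}=0.
\end{equation}
By the second equation, the restriction of $\Pi$ to $Z_\eta$ is isotropic for a
non-degenerate form, hence $\gamma\geq2\delta$. In view of (\ref{delta}), it
only remains to exclude the case
$$
g=5,\quad\dim(\Pi)=7,\quad\delta=3,\quad\gamma=6.
$$

The space $S=\bigoplus_{y\in Z_\eta}S^2T_y^*Y$ has dimension $18$ and carries the
non-degenerate quadratic form $(B_y)\mapsto\sum\det(B_y)/\det(A_y)$.
Let $S_0\subset S$ be the image of $S^2W$. It is isotropic, by the
Cauchy--Binet formula and the second equation in (\ref{trace}). By the first
equation, it is orthogonal to the vector $(A_y)$, on which the form takes the
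value $6$. Hence $\dim(S_0)\leq8$. The tangent planes $T_yY$ define six lines
$\ell_y$, not necessarily distinct, in $\BB P((W/\eta)^*)=\BB P^3$.
We have just seen that they lie on two independent quadrics.

Since $\delta=3$, the Pl\"ucker points of the $\ell_y$ span a plane
$\Lambda\subset\BB P^5$. There are three possibilities for its intersection
with the Klein quadric, for general $\eta$.

Suppose that $\Lambda$ lies in the Klein quadric. Then its annihilator in
$\bigwedge^2(W/\eta)$ consists of decomposable vectors. The kernel $N$ of
$\bigwedge^2W\to\Pi$ maps to this annihilator. So $\beta\wedge\beta\wedge\eta=0$
for $\beta\in N$ and general $\eta$, and all elements of $N$ are decomposable.
As $\dim(N)=3$, there are independent $v,v',v''$ with $v\wedge v'$ and
$v\wedge v''$ in $N$. They span a subspace of rank one, which contradicts
semistability, since $\mu=5/2$.

Suppose that the intersection is a smooth conic. Then three of the $\ell_y$ are
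pairwise skew, and they lie on only one quadric, a contradiction.

Suppose finally that the intersection is a pair of lines. They correspond to
two plane pencils with a common member $\ell$. Members of different pencils,
both distinct from $\ell$, are skew. Each pencil contains some
$\ell_y\neq\ell$, because the $\ell_y$ span $\Lambda$. Since $P$ is irreducible,
the number of $y'\in Z_\eta$ with $\ell_{y'}$ skew to $\ell_y$ does not depend
on $y$. So $\ell$ does not occur, and each pencil accounts for three points of
$Z_\eta$. Likewise the number of $y'$ with $\ell_{y'}=\ell_y$ does not depend
on $y$, so it divides $3$. It must be $1$, because the $\ell_y$ span $\Lambda$.
A quadric through the six lines therefore contains the planes of both pencils,
and again it is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}, (ii)]
Whenever $q(Y)>d$, we may choose $Y'$ as in \ref{reduce} and assume that
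$h':X\to Y\to Y'$ is a morphism. A general fibre of $h$ lies in a general fibre
of $h'$, so
$$
1\leq\rho(h)\leq\rho(h')\leq\op{rank}(h'_*\omega_X).
$$
For $d'=\dim(Y')$, Theorem \ref{rank} gives
\begin{equation}\label{main}
p_g(X)\geq\rho(h)\,\frac{\gamma(Y')}{(d'+1)!}.
\end{equation}
Under the assumptions of (ii), $d'\leq2$ and $\mu(Y')>2$. If $d'=1$ then
$\gamma(Y')\geq4$, and if $d'=2$ then $\gamma(Y')\geq7$ by \ref{surface}.
In both cases $p_g(X)>\rho(h)$.
\end{proof}

\section{The case $\dim(Y)\geq3$}\label{high}
In higher dimension $H_{d-1}$ may be much larger than $\Pi$, and the count in
(\ref{delta}) is no longer sufficient. We replace it by a weighted $L^2$
estimate. It is modelled on that of H\"ormander \cite{Ho}, but it takes place
on $\BB C^g$, with coefficients in the cohomology of $Y$.

\begin{prop}\label{hardy}
Let $Y$ be semistable of dimension $d\geq2$, and put $b=d\mu/(\mu-1)$. Then
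$$
\delta\geq\frac{\dim(\Pi)}{(b+1)\exp(b+1)}.
$$
\end{prop}
\begin{proof}
Fix $\sigma$ with $1/\mu<\sigma<1$ and a metric as in \ref{metric}, with
orthonormal basis $v_1,\dots,v_g$. Put $\nu=1/\sigma-1$ and $\beta=g/\nu$, so
that $\beta\to b$ for $\sigma\to1/\mu$. Let $\pi_\eta$ be the orthogonal
projection of $H_d$ onto $(\eta\wedge H_{d-1})^\perp$. We will show that for
$s\in H_d$ with $\|s\|=1$ the mean value over the unit sphere of $W$ satisfies
\begin{equation}\label{mean}
\op{mean}_\eta\,\|\pi_\eta s\|^2\geq\frac1{(\beta+1)\exp(\beta+1)}.
\end{equation}
This suffices, since for an orthonormal basis $(s_k)$ of $\Pi$ and general
$\eta$ one has $\sum_k\|\pi_\eta s_k\|^2\leq\op{rank}(\pi_\eta|_\Pi)=\delta$.

{\it Step 1. Two inequalities on $Y$.}
For $u,u'\in H_{d-1}$ put
$$
Q_{jk}(u,u')=\langle v_j\wedge u,v_k\wedge u'\rangle
=\int_Y iv_j\wedge\bar v_k\wedge i^{(d-1)^2}u\wedge\bar u',
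$$
and give $H_{d-1}$ the scalar product $\sum_jQ_{jj}$. By \cite{Po}, Theorem 1.1,
a difference $\alpha_1-\alpha_2$ of nef classes with
$\alpha_1^d>d\,\alpha_1^{d-1}\alpha_2$ contains a K\"ahler current. By
\ref{metric} this applies to $\sigma\omega-iv\wedge\bar v$, for $|v|=1$.
Pairing with the closed positive form $i^{(d-1)^2}u\wedge\bar u$, we get
\begin{equation}\label{siu}
\|v\wedge u\|^2\leq\sigma|v|^2\|u\|^2\qquad(v\in W,\ u\in H_{d-1}).
\end{equation}

On $H^{d-1,1}(Y)$ consider the Hermitian form
$E(\xi,\xi')=-i^{d^2}\int_Y\xi\wedge\bar\xi'$. It satisfies
\begin{equation}\label{swap}
E(\bar v_k\wedge u,\ \bar v_j\wedge u')=Q_{jk}(u,u').
\end{equation}
By the Hodge--Riemann relations for any K\"ahler class, $E$ has exactly
$\dim(H_{d-2})$ negative eigenvalues. For $0\neq\alpha\in H_{d-2}$ one has
$E(\omega\wedge\alpha,\omega\wedge\alpha)<0$. Hence $E\geq0$ on the
$E$-orthogonal complement $V$ of $\omega\wedge H_{d-2}$. Moreover
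$E(\bar\eta\wedge u,\omega\wedge\alpha)$ is a constant multiple of
$\langle u,\eta\wedge\alpha\rangle$. So $\bar\eta\wedge u\in V$ whenever
$u\perp\eta\wedge H_{d-2}$.

{\it Step 2. Operators and weights on $\BB C^g$.}
For a function $u:\BB C^g\to H_{d-1}$ put
$$
\partial u=\sum_jv_j\wedge\frac{\partial u}{\partial z_j},\qquad
\bar\partial u=\sum_j\bar v_j\wedge\frac{\partial u}{\partial\bar z_j}.
$$
These take values in $H_d$ and in $H^{d-1,1}(Y)$. We use the first formula also
for scalar functions. Identify the dual of $\BB C^g$ with $W$, in such a way
that the Fourier transform turns $\partial$ and $\bar\partial$ into
$i\eta\wedge$ and $i\bar\eta\wedge$. Let $\mc N\subset L^2(\BB C^g,H_{d-1})$ be
the closed subspace of all $u$ with $\hat u(\eta)\in\eta\wedge H_{d-2}$ almost
everywhere. Then $\partial$ is zero on $\mc N$. By Step 1, $\bar\partial u$
takes values in $V$ for $u\in\mc N^\perp$.

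Put $T=\beta+1$ and $x=|z|^{-2\nu}$. For small $\epsilon>0$ choose a smooth,
concave, non-decreasing function $m:[0,\infty)\to[0,T]$, with $m(t)=Tt$ for
$t\leq1-\epsilon$, and constant for $t\geq1$. Define
$$
\varphi=m(x),\qquad w=\exp(\varphi),\qquad\chi=1-m'(x)/T.
$$
These are smooth radial functions on $\BB C^g$ with bounded derivatives.
One has $1\leq w\leq\exp(T)$, and $\chi$ has compact support. We claim that
for $u\in\mc N^\perp$ with $\partial u\in L^2$
\begin{equation}\label{apriori}
\int|m''(x)|\,\|\partial x\wedge u\|^2\,w\leq\int\|\partial(wu)\|^2\,w^{-1}.
\end{equation}
Convolution with a scalar mollifier preserves $\mc N^\perp$, so we may assume
that all derivatives of $u$ are in $L^2$. Write $u_{\bar k}$ for
$\partial u/\partial\bar z_k$, and similarly for other derivatives. Put
$D_j=\partial/\partial z_j+\varphi_j$. Using (\ref{swap}), the identity
$D_ju_{\bar k}=(D_ju)_{\bar k}-\varphi_{j\bar k}u$, and two integrations by
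parts, one finds
\begin{align*}
0\leq\int E(\bar\partial u,\bar\partial u)\,w
&=\sum_{j,k}\int Q_{jk}(u_{\bar k},u_{\bar j})\,w
=-\sum_{j,k}\int Q_{jk}(D_ju_{\bar k},u)\,w\\
&=\sum_{j,k}\int Q_{jk}(D_ju,D_ku)\,w
+\sum_{j,k}\int\varphi_{j\bar k}\,Q_{jk}(u,u)\,w.
\end{align*}
The first sum in the last line is the right hand side of (\ref{apriori}).
For the second one, with $v=\sum\bar z_jv_j/|z|$,
\begin{multline*}
\sum_{j,k}\varphi_{j\bar k}Q_{jk}(u,u)=m''(x)\|\partial x\wedge u\|^2\\
-\nu\,m'(x)|z|^{-2\nu-2}\bigl(\|u\|^2-(\nu+1)\|v\wedge u\|^2\bigr).
\end{multline*}
Since $\nu+1=1/\sigma$, the last bracket is non-negative by (\ref{siu}).
This proves (\ref{apriori}).

{\it Step 3. The distance to the image of $\partial$.}
Let $u_0\in L^2(\BB C^g,H_{d-1})$ with $\partial u_0\in L^2$. Orthogonal
projection for the weight $w^{-1}$ gives a decomposition $u_0=u_1+wu$, with
$u_1\in\mc N$ and $u\in\mc N^\perp$. Then $\partial(wu)=\partial u_0$, and so
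$\partial u\in L^2$. Put $\psi=\chi w$. Integration by parts gives
$$
\int\langle\psi s,\partial u_0\rangle\,w^{-1}
=-\int\langle s,\partial\chi\wedge u\rangle\,w
=\frac1T\int m''(x)\langle s,\partial x\wedge u\rangle\,w.
$$
By the Cauchy--Schwarz inequality and (\ref{apriori}),
$$
\Bigl|\int\langle\psi s,\partial u_0\rangle\,w^{-1}\Bigr|^2\leq
\vartheta\int\psi^2w^{-1}\int\|\partial u_0\|^2w^{-1},\qquad
\vartheta=\frac{\int|m''(x)|\,w}{T^2\int\chi^2w}.
$$
The set $\{x\geq t\}$ has volume $c_0t^{-\beta}$, where $c_0$ is the volume of
the unit ball. For $\epsilon\to0$ the numerator of $\vartheta$ therefore tends
to $c_0\beta T\exp(T)$, and the denominator to $c_0T^2\exp(T)$. Hence
$\vartheta\to\beta/T<1$. For small $\epsilon$ we obtain
\begin{align*}
\int\|\psi s-\partial u_0\|^2&\geq\int\|\psi s-\partial u_0\|^2w^{-1}\\
&\geq(1-\vartheta)\int\psi^2w^{-1}\geq(1-\vartheta)\exp(-T)\int\psi^2.
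\end{align*}

Let $\alpha(\eta)\in H_{d-1}$ be the solution of minimal norm of
$i\eta\wedge\alpha(\eta)=s-\pi_\eta s$. Take $\hat u_0=\hat\psi\,\alpha$ on the
set where $\|\alpha\|\leq R$, and $\hat u_0=0$ elsewhere. For $R\to\infty$,
Plancherel's formula gives
$$
\int|\hat\psi(\eta)|^2\|\pi_\eta s\|^2\geq
(1-\vartheta)\exp(-T)\int|\hat\psi(\eta)|^2.
$$
The function $\hat\psi$ is radial, and $\pi_\eta$ depends only on the line
through $\eta$. So the mean value in (\ref{mean}) is at least
$(1-\vartheta)\exp(-T)$. Letting $\epsilon\to0$ proves (\ref{mean}).
\end{proof}

Together with \ref{pluecker} and \ref{zeros} this bounds the Gauss degree.

\begin{cor}\label{gauss}
Under the assumptions of \ref{hardy},
$$
\gamma(Y)\geq\frac{\mu^d}{(b+1)\exp(b+1)}.
$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm3}, (i)]
Put $t=q(Y)/(4d(d+2))$. Since $\rho(h)\leq p_g(X)$, we may assume that
$t\geq1$. By (\ref{main}) it suffices to show that $\gamma(Y')>t\,(k+1)!$, where
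$k=\dim(Y')\leq d$. Write $\mu=\mu(Y')$, so that $\mu\geq4t(k+2)$.

For $k=1$ one has $\gamma(Y')=2(\mu-1)>2t$. For $k=2$, Proposition
\ref{surface} gives $\gamma(Y')\geq2(\mu-1)^2>6t$. For $k\geq3$ we apply
\ref{gauss}, with $b=k+k/(\mu-1)<k+\frac14$. It remains to check that
$$
(4k+8)^k>(k+1)!\,\bigl(k+\tfrac54\bigr)\exp\bigl(k+\tfrac54\bigr).
$$
For $k=3$ the left hand side is $8000$, and the right hand side is less than
$7200$. Passing from $k$ to $k+1$ multiplies the former by at least $4(k+3)$,
and the latter by at most $\frac{21}{17}\exp(1)(k+2)<4(k+2)$.
\end{proof}

\begin{rem}\label{asym}
If $\rho(h)=p_g(X)$, then in fact $q(Y)\leq d^2+O(d\log d)$. To see this we may
assume that $d\geq3$ and $\mu=\mu(Y')\geq d$. By (\ref{main}) one has
$\gamma(Y')\leq(k+1)!$, hence $k\geq3$ by Section \ref{low}. Now $b\leq k+2$,
so \ref{gauss} gives $\mu^k\leq(k+1)!\,(k+3)\exp(k+3)$. By Stirling's formula
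$\mu\leq k+O(\log k)$, and $q(Y)\leq d\mu$.
\end{rem}

\section{The canonical map}\label{final}
Let $h:X\to Y$ be surjective, and assume that a general fibre $X_y$ dominates
$\Phi_X(X)$. No component of $X_y$ lies in the base locus of $|K_X|$, and
$\Phi_X(X)$ is not contained in a hyperplane. So no non-zero canonical form
vanishes on $X_y$, that is, $\rho(h)=p_g(X)$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Y$ be a desingularization of $\op{alb}(X)$, and let $h:X\to Y$ be the
induced map. Then $q(Y)=q(X)$. By assumption a general fibre of $h$ dominates
$Z$, hence $\rho(h)=p_g(X)$, and Theorem \ref{thm3} applies with $d=a$.
Finally $a\leq n-1$, since $\dim(Z)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Y$ be a desingularization of $B$, and let $h:X\to Y$ be the induced map.
The variety $B$ has dimension $\kappa$ and generates an Abelian variety of
dimension $q(X)-\op a(X)+\kappa$. So $q(Y)\geq q(X)-\op a(X)+\kappa$, and in
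both cases Theorem \ref{thm3} gives $\rho(h)<p_g(X)$. Hence a general fibre of
$h$ does not dominate the curve $C$, and $f$ is constant on each of its
components.
\end{proof}

\begin{exa}[\cite{CV}, Example 3.1]\label{ex}
Let $Y$ be a product of $d$ curves of genus $2$. Let $\mc L$ be the exterior
product of non-trivial $2$-torsion sheaves on the factors, and let
$\tilde Y\to Y$ be the associated double cover. For a hyperelliptic curve $D$,
let $X$ be the quotient of $\tilde Y\times D$ by the diagonal involution. Then
$$
H^0(\omega_X)=H^0(\omega_Y\otimes\mc L)\otimes H^0(\omega_D),\qquad
h^0(\omega_Y\otimes\mc L)=1.
$$
So the canonical fibration is the projection to $\BB P^1$, the map
$X\to\BB P^1\times Y$ is surjective, and $q(X)=2d=2\dim(X)-2$.
For $d\leq2$ this shows that the bounds in \ref{thm1}, (ii), \ref{thm2}, a), and
\ref{thm3}, (ii), cannot be improved. For $d\geq3$ it remains open whether
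$\rho(h)=p_g(X)>0$ implies $q(Y)\leq2d$.
\end{exa}

\begin{rem}\label{gap}
Theorem \ref{thm1}, (ii), contains the threefold result \cite{CV},
Theorem 0.3, a). The last step of the proof given there, in the arXiv version,
uses the vanishing of a group $H^1(\mc Q\otimes\mc P)$ for general
$\mc P\in\op{Pic}^0(S)$. That group is isomorphic to
$H^2(S,\mc P)^{\oplus p_g(X)}$, so its vanishing appears to be equivalent to the
equality $\chi(\mc O_S)=0$ which is to be shown. Our argument does not rely on
this step. The further question in \cite{CV}, whether $C$ can be rational for a
threefold with $q(X)\geq5$, is not decided here.
\end{rem}

\end{document}
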